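\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\glie}{\mathfrak{gl}}
\newcommand{\Ass}{\mathscr{A}}
\newcommand{\Lie}{\mathscr{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Identities of simple Lie algebras require exponential degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
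We prove that, in characteristic zero, every basis of the polynomial identities of the Lie algebra $\slie_n$ contains an identity of degree at least $2^n+n-1$. For every classical simple Lie algebra of rank $\ell$ we obtain the lower bound $2^\ell-1$. Consequently, the finite basis theorem for finite-dimensional Lie algebras admits no degree bound that is polynomial in the dimension, even for simple algebras. The proof exhibits a family of solvable Lie algebras, depending upon $n$ parameters, which satisfy all the identities of $\slie_n$ of degree less than $2^n+n-1$. A member of this family satisfies every identity of $\slie_n$ precisely when some nonempty set of its parameters sums to zero.
\end{abstract}

\maketitle
\small
\tableofcontents
\normalsize

\section{Introduction}

In this paper we will study how large the degrees must be in a set of identities that defines the variety generated by a simple Lie algebra. Such a set may always be chosen to be finite. The familiar identities of $\slie_n$, such as the standard and Capelli identities, have degrees that are polynomial in $n$. We will show that identities of polynomial degree cannot suffice, and we will write down an identity of exponential degree that does not follow from those of smaller degree.

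\subsection{Background}

\subsubsection{Bases of identities}

An \emph{identity} of a Lie algebra $\g$ is an element of a free Lie algebra that vanishes under every substitution of elements of $\g$ for the variables. A set of identities of $\g$ is a \emph{basis} if every Lie algebra that satisfies them satisfies all the identities of $\g$.

In characteristic zero, Razmyslov \cite{Raz} found a finite basis for $\slie_2$, and Filippov \cite{Fil} showed that a single identity of degree five is enough. Following Kemer's solution of the Specht problem for associative algebras \cite{Kem}, Iltyakov \cite{Ilt} proved that every finite-dimensional Lie algebra in characteristic zero has a finite basis. The restriction on the characteristic is needed, as Vaughan-Lee showed in \cite{VL}. We refer to \cite{Dre} for a recent survey. To our knowledge, no explicit basis has been found for $\slie_n$ for any $n\geq 3$.

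\subsubsection{The degree of a basis}

Denote by $b(\g)$ the least integer $d$ such that the identities of $\g$ of degree at most $d$ form a basis. Iltyakov's theorem states that this number is finite when $\g$ is finite-dimensional. The first quantitative question it raises is whether $b(\g)$ is bounded by a polynomial in the dimension of $\g$, at least when $\g$ is simple.

We answer this question in the negative. In Theorem \ref{thm_main} and Theorem \ref{thm_BCD} we prove that
\begin{align*}
b(\slie_n) &\geq 2^n+n-1, && n\geq 2; \\
b(\mathfrak{so}_{2\ell+1}),\ b(\mathfrak{sp}_{2\ell}) &\geq 2^\ell+\ell-1, && \ell\geq 2; \\
b(\mathfrak{so}_{2\ell}) &\geq 2^\ell-1, && \ell\geq 4.
\end{align*}
The first inequality is an equality for $n=2$. For $n=20$, it says that any basis must contain an identity of degree greater than one million. We know of no earlier superpolynomial lower bound for these algebras. Our bounds on $b(\g)$ are one-sided: we do not prove an upper bound, nor do we produce a basis.

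The number $b(\slie_n)$ should be distinguished from the least degree of a nonzero identity of $\slie_n$. The latter is at most $n^2+1$, see \cite{KBMR}.

\subsubsection{Resonance}

The exponential growth comes from the \emph{resonance arrangement}, which consists of the $2^n-1$ hyperplanes in an $n$-dimensional coordinate space on which the sum of a nonempty set of coordinates vanishes, cf.~\cite{Kuh}.

Consider a Lie polynomial that is linear in $n$ variables and involves one further variable $x$. We attach to it a commutative polynomial in $n$ variables, which we call its symbol, by recording how often $\ad x$ is applied to each of the linear variables. The symbol may be computed from the associative expansion of the Lie polynomial in exponentially many ways. For an identity of $\slie_n$, these different computations show that the symbol vanishes on each of the hyperplanes of the resonance arrangement. A nonzero symbol must therefore have degree at least $2^n-1$. We turn this into a statement about bases by constructing solvable Lie algebras that detect only the symbol.

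\subsubsection{Earlier techniques}

Several of our tools are classical. The encoding of noncommutative polynomials by commutative ones is the one Formanek used to construct central polynomials in \cite{For}. The evaluation of identities along walks of matrix units goes back to Amitsur-Levitzki \cite{AL} and Swan \cite{Swa}. Lemma \ref{lem_twosided} below is a summed form of the relations satisfied by the coefficients of a Lie polynomial, which follow from Ree's work \cite{Ree} and are known in gauge theory as the Kleiss-Kuijf relations \cite{KK}. Semidirect products built from truncated polynomial rings are a long-standing source of examples in the theory of Lie identities, cf.~\cite{Coh}. We will prove everything that we need from these sources.

\subsection{Layout of the paper}

Section \ref{sec_symbol} defines the symbol and derives the formulas for it. In Section \ref{sec_solvable} we construct the solvable Lie algebras, and reduce the problem to finding divisors of the symbols of identities. Section \ref{sec_typeA} treats $\slie_n$ and contains the main theorem. The remaining classical algebras are dealt with in Section \ref{sec_BCD}.

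\subsection{Notation and conventions}

Our ground field $\gf$ has characteristic zero. Every identity of degree $d$ is therefore equivalent to a set of multilinear identities of degree at most $d$. Since $b(\g)$ is unchanged by an extension of scalars, we assume that $\gf$ is algebraically closed. Free Lie algebras are regarded as subspaces of free associative algebras.

We write $[m]:=\{1,\ldots,m\}$ and denote the matrix units by $E_{ij}$. Given variables $t=(t_0,\ldots,t_m)$, a point $\tau\in\gf^{m+1}$ and a subset $I\subset\{0,\ldots,m\}$, we set
\[ t_I:=\sum_{i\in I}t_i \quad\text{and}\quad \tau_I:=\sum_{i\in I}\tau_i. \]
Distinct nonempty subsets give nonproportional linear forms $t_I$.

\section{Lie polynomials and their symbols} \label{sec_symbol}

In this section we describe the Lie polynomials that are linear in all but one of their variables.

\subsection{Coefficients of words}

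\begin{defi}
For $m\geq 0$, let $\Ass_m$ be the subspace of the free associative algebra on $x,y_0,\ldots,y_m$ consisting of the elements that are linear in each $y_i$. Let $\Lie_m\subset\Ass_m$ be the subspace of Lie polynomials. Denote by $t_i$ the operator on $\Ass_m$ that substitutes $[x,y_i]$ for $y_i$.
\end{defi}

These operators commute and preserve $\Lie_m$, so that both spaces are modules over $\gf[t]:=\gf[t_0,\ldots,t_m]$.

By a \emph{word} we will mean an ordering $w=w_1\cdots w_{m+1}$ of the letters $0,\ldots,m$, and we set $y_w:=y_{w_1}\cdots y_{w_{m+1}}$. For a fixed word $w$, make the identification
\begin{equation} \label{eqn_formanek}
x^{a_0}y_{w_1}x^{a_1}\cdots y_{w_{m+1}}x^{a_{m+1}} \longleftrightarrow u_0^{a_0}u_1^{a_1}\cdots u_{m+1}^{a_{m+1}},
\end{equation}
where the $u_j$ are commuting variables. The operator $t_{w_j}$ then becomes multiplication by $u_{j-1}-u_j$. Since these differences are algebraically independent, the monomials $y_w$ are linearly independent over $\gf[t]$.

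For a permutation $\sigma$ of $[m]$, define
\[ B_\sigma:=[y_{\sigma(1)},[y_{\sigma(2)},\ldots,[y_{\sigma(m)},y_0]\ldots]]. \]
We write $B$ for the bracket given by the identity permutation. When $m=0$ it is just $y_0$.

As $\ad x$ is a derivation, every element of $\Lie_m$ is a linear combination of multilinear Lie monomials in elements $(\ad x)^{a_i}y_i$. By the Jacobi identity, any multilinear Lie monomial is a combination of right-normed brackets that end in a prescribed letter. Hence every $f\in\Lie_m$ may be written as
\begin{equation} \label{eqn_expansions}
f=\sum_\sigma p_\sigma(t)\cdot B_\sigma=\sum_w c_w(t)\cdot y_w, \qquad p_\sigma,c_w\in\gf[t].
\end{equation}
The $c_w$ are unique, and we call them the \emph{coefficients} of $f$. The $p_\sigma$ are unique too, since $p_\sigma$ is the coefficient of the word $\sigma(1)\cdots\sigma(m)0$.

Suppose that $X,Y_0,\ldots,Y_m$ are elements of a Lie algebra satisfying $[X,Y_i]=\tau_iY_i$ for all $i$. Then
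\begin{equation} \label{eqn_evalLie}
f(X,Y_0,\ldots,Y_m)=\sum_\sigma p_\sigma(\tau)B_\sigma(Y_0,\ldots,Y_m).
\end{equation}
If these elements are matrices, then we also have
\begin{equation} \label{eqn_evalmatrix}
f(X,Y_0,\ldots,Y_m)=\sum_w c_w(\tau)Y_{w_1}\cdots Y_{w_{m+1}}.
\end{equation}

\subsection{The symbol}

\begin{defi}
The \emph{symbol} of the element $f\in\Lie_m$ given by \eqref{eqn_expansions} is
\[ \Phi(f):=\sum_\sigma p_\sigma\in\gf[t]. \]
\end{defi}

The map $\Phi$ is $\gf[t]$-linear and $\Phi(B)=1$. If $f$ is homogeneous of degree $d$, then $\Phi(f)$ is either zero or homogeneous of degree $d-m-1$.

Given $I\subset[m]$, denote by $W_I$ the set of words in which the letters to the left of $0$ are precisely the elements of $I$.

\begin{lemma} \label{lem_twosided}
For every $f\in\Lie_m$ and every subset $I\subset[m]$,
\[ \Phi(f)=(-1)^{m-|I|}\sum_{w\in W_I}c_w. \]
\end{lemma}

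\begin{proof}
Expand $B_\sigma$ by writing each $\ad y_i$ as left multiplication minus right multiplication. A term of this expansion is specified by the set of variables that multiply on the left. Exactly one term therefore has its word in $W_I$, and its sign is $(-1)^{m-|I|}$. Now multiply by $p_\sigma$ and sum over $\sigma$.
\end{proof}

\section{A family of solvable Lie algebras} \label{sec_solvable}

In this section we construct the algebras on which we will test our identities. We assume from now on that $m\geq 1$.

\subsection{Definition of the algebras}

\begin{defi}
Given $\tau\in\gf^{m+1}$, let $\mathfrak{a}$ be the Lie algebra with basis $X,Y_1,\ldots,Y_m$ and brackets
\[ [X,Y_i]=\tau_iY_i, \qquad [Y_i,Y_j]=0. \]
Consider the space
\[ V:=\gf[z_1,\ldots,z_m]/(z_1^2,\ldots,z_m^2), \]
with its basis of monomials $v_J:=\prod_{j\in J}z_j$, where $J\subset[m]$. It is an $\mathfrak{a}$-module under
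\[ X\cdot v_J:=(\tau_0+\tau_J)v_J, \qquad Y_i\cdot v_J:=z_iv_J. \]
We define $\s(\tau):=\mathfrak{a}\ltimes V$, in which $V$ is an abelian ideal.
\end{defi}

The algebra $\s(\tau)$ is solvable, of derived length at most three. Since the $Y_i$ commute, Equation \eqref{eqn_evalLie} gives
\begin{equation} \label{eqn_symbolvalue}
f(X,v_\emptyset,Y_1,\ldots,Y_m)=\Phi(f)(\tau)\,v_{[m]}, \quad\text{for all }f\in\Lie_m.
\end{equation}

\subsection{A criterion for lower bounds}

The next proposition shows that \eqref{eqn_symbolvalue} is the only evaluation we need to consider.

\begin{prop} \label{prop_criterion}
Let $\g$ be a Lie algebra, and let $R\in\gf[t_0,\ldots,t_m]$ be a nonzero homogeneous polynomial divisible by $t_m$. Suppose that $R$ divides the symbol of every identity of $\g$ that lies in $\Lie_m$.
\begin{enumerate}
\item \label{itm_low}
For every $\tau$, the algebra $\s(\tau)$ satisfies all the identities of $\g$ of degree less than $\deg R+m+1$.
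\item \label{itm_all}
If $R(\tau)=0$, then $\s(\tau)$ satisfies all the identities of $\g$.
\item \label{itm_bound}
If some identity of $\g$ in $\Lie_m$ has a nonzero symbol, then $b(\g)\geq\deg R+m+1$.
\end{enumerate}
\end{prop}

\begin{proof}
We first claim that if $j<m$, then every identity $f\in\Lie_j$ of $\g$ has zero symbol. Indeed,
\[ [y_m,[y_{m-1},\ldots,[y_{j+1},f]\ldots]]\in\Lie_m \]
is an identity of $\g$ whose symbol is $\Phi(f)$. This polynomial is divisible by $t_m$ but does not involve $t_m$, so it vanishes. In particular, $\g$ has no nonzero identity in $\Lie_0=\gf[t_0]\cdot y_0$, and hence none of degree one.

Now let $h$ be a multilinear identity of $\g$ of degree $d\geq 2$ that fails in $\s(\tau)$. It takes a nonzero value on some list of elements from the basis $X,Y_i,v_J$.

Suppose that no element of the list lies in $V$. The $Y_i$ span an abelian ideal of $\mathfrak{a}$, so at most one entry of the list is a $Y_i$. As $d\geq 2$, the entries cannot all be $X$. Replace every variable that receives $X$ by $x$, and the remaining variable by $y_0$. The result is a nonzero identity of $\g$ in $\Lie_0$, which is impossible.

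Since $V$ is an abelian ideal, it follows that exactly one entry is of the form $v_J$. The other entries are copies of $X$, together with some elements $Y_{i_1},\ldots,Y_{i_j}$. Replace the variables that receive $X$ by $x$, the one that receives $v_J$ by $y_0$, and the others by $y_1,\ldots,y_j$. We obtain a homogeneous identity $f\in\Lie_j$ of $\g$ of degree $d$. By \eqref{eqn_evalLie}, our nonzero value is
\[ \Phi(f)(\tau_0+\tau_J,\tau_{i_1},\ldots,\tau_{i_j})\,z_{i_1}\cdots z_{i_j}v_J. \]
The claim above shows that $j\geq m$. For the monomial to be nonzero in $V$, we must then have $j=m$ and $J=\emptyset$, and the indices $i_1,\ldots,i_m$ must be distinct. After renumbering the variables, we have found a homogeneous identity $f\in\Lie_m$ of degree $d$ with $\Phi(f)(\tau)\neq 0$.

As $R$ divides $\Phi(f)$, we conclude that $d-m-1\geq\deg R$ and $R(\tau)\neq 0$. This proves \eqref{itm_low} and \eqref{itm_all}.

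For \eqref{itm_bound}, take an identity $f$ with nonzero symbol and choose $\tau$ with $\Phi(f)(\tau)\neq 0$. By \eqref{eqn_symbolvalue}, the identity $f$ fails in $\s(\tau)$. It then follows from \eqref{itm_low} that the identities of degree less than $\deg R+m+1$ do not form a basis.
\end{proof}

\section{The special linear algebras} \label{sec_typeA}

In this section we apply the criterion to $\slie_n$, where $n\geq 2$ and $m:=n-1$. A word thus has $n$ letters. Since $\glie_n$ is the direct sum of $\slie_n$ and its center, these two algebras have the same identities, and we are free to use matrices of any trace.

\begin{defi}
The \emph{resonance polynomial} is
\[ R_n:=\prod_{\emptyset\neq I\subset\{0,\ldots,n-1\}}t_I. \]
It has degree $2^n-1$.
\end{defi}

\subsection{Walks with one cycle}

\begin{lemma} \label{lem_cycle}
Let $f\in\Lie_{n-1}$ be an identity of $\glie_n$, let $w$ be a word and let $\tau\in\gf^n$. Suppose that
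\[ \tau_{w_{p+1}}+\cdots+\tau_{w_q}=0, \quad\text{for some }0\leq p<q\leq n. \]
Then $c_w(\tau)=0$.
\end{lemma}

\begin{proof}
Start with the directed path on the vertices $0,\ldots,n$, and label the edge from $j-1$ to $j$ by $w_j$. Identify the vertices $p$ and $q$. This produces a directed graph with $n$ vertices, which we use to index the rows and columns of our matrices. Denote the image of the vertex $j$ by $\bar{\jmath}$.

Set $a_j:=-(\tau_{w_1}+\cdots+\tau_{w_j})$. By hypothesis $a_p=a_q$, so there is a diagonal matrix $X$ whose entry at $\bar{\jmath}$ is $a_j$. Define
\[ Y_{w_j}:=E_{\overline{j-1},\bar{\jmath}}, \quad 1\leq j\leq n. \]
Then $[X,Y_i]=\tau_iY_i$ for every $i$.

A product of all the $Y_i$, each taken once, has a nonzero entry in row $\bar{0}$ precisely when the corresponding edges form a walk that starts at $\bar{0}$. The only vertex that can have two outgoing edges is $\bar{p}$. At this vertex such a walk must first go around the cycle, because it cannot return once it has taken the other edge. Hence $w$ is the only word that contributes to row $\bar{0}$ of \eqref{eqn_evalmatrix}, and the entry in position $(\bar{0},\bar{n})$ is $c_w(\tau)$. This vanishes because $f$ is an identity.
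\end{proof}

For a single word, Lemma \ref{lem_cycle} provides only $n(n+1)/2$ linear factors. The symbol acquires many more, because we may choose which words to compute it from.

\begin{prop} \label{prop_divisible}
The symbol of every identity $f\in\Lie_{n-1}$ of $\slie_n$ is divisible by $R_n$.
\end{prop}

\begin{proof}
Let $I\subset[n-1]$. In every word $w\in W_I$, the letters of $I$ form an initial segment, and so do the letters of $I\cup\{0\}$. By Lemma \ref{lem_cycle}, the coefficient $c_w$ is divisible by $t_{I\cup\{0\}}$, and also by $t_I$ when $I$ is nonempty. By Lemma \ref{lem_twosided}, the same is true of $\Phi(f)$. As $I$ varies we obtain every factor of $R_n$, and these factors are pairwise coprime.
\end{proof}

\subsection{An explicit identity}

\begin{prop} \label{prop_identity}
The Lie polynomial
\begin{equation} \label{eqn_identity}
f_n:=R_n(t)\cdot[y_1,[y_2,\ldots,[y_{n-1},y_0]\ldots]]
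\end{equation}
is an identity of $\slie_n$. It has degree $2^n+n-1$ and symbol $R_n$.
\end{prop}

\begin{proof}
Only the first assertion needs proof. Diagonalizable matrices are Zariski dense, so after conjugating we may assume that $x$ is replaced by a diagonal matrix $X$. By linearity, we may assume that each $y_i$ is replaced by a matrix unit $Y_i$. Then $[X,Y_i]=\tau_iY_i$ for some scalars $\tau_i$, and the value of $f_n$ is $R_n(\tau)B(Y_0,\ldots,Y_{n-1})$.

If the bracket is nonzero, then so is the product of the $Y_i$ in some order. This product describes a walk of $n$ steps on $n$ vertices, which must visit some vertex twice. The $\tau_i$ belonging to the steps between these two visits sum to zero. Hence $R_n(\tau)=0$.
\end{proof}

\subsection{The main theorem: resonance and bases of identities}

We may now assemble the preceding results.

\begin{theorem} \label{thm_main}
Let $n\geq 2$ and $\tau\in\gf^n$.
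\begin{enumerate}
\item
If $\tau_I=0$ for some nonempty $I\subset\{0,\ldots,n-1\}$, then $\s(\tau)$ satisfies all the identities of $\slie_n$.
\item
Otherwise, the least degree of an identity of $\slie_n$ that fails in $\s(\tau)$ is exactly $2^n+n-1$.
\item
The identity $f_n$ does not follow from the identities of $\slie_n$ of smaller degree. In particular,
\[ b(\slie_n)\geq 2^n+n-1. \]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop_divisible}, we may apply Proposition \ref{prop_criterion} with $m=n-1$ and $R=R_n$. This gives the first statement. It also shows that every $\s(\tau)$ satisfies the identities of $\slie_n$ of degree less than $2^n+n-1$.

If $R_n(\tau)\neq 0$, then the identity $f_n$ of Proposition \ref{prop_identity} fails in $\s(\tau)$, by \eqref{eqn_symbolvalue}. This proves the second statement. The third follows on taking $\tau=(1,\ldots,1)$.
\end{proof}

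\begin{example}
For $n=2$ we have $R_2=t_0t_1(t_0+t_1)$ and
\[ f_2=[x,[[x,y_1],[x,y_0]]]. \]
The algebra $\s(\tau)$ is the three-dimensional Heisenberg algebra extended by a derivation. Our bound is five, which agrees with the degree of the known basis \cite{Fil,Raz}. For $n=3,4,5$ and $10$, the bound is $10$, $19$, $36$ and $1033$ respectively.
\end{example}

\subsection{Comparison with associative identities}

The identity $f_n$ can be derived from an identity of small degree if associative multiplication is allowed. Consider the identity of algebraicity
\[ g_n:=\sum_{\pi}\sgn(\pi)\,x^{\pi(0)}y_0x^{\pi(1)}y_1\cdots y_{n-1}x^{\pi(n)}, \]
where the sum is over the permutations of $\{0,\ldots,n\}$. It has degree $n(n+3)/2$. It holds for $n$-by-$n$ matrices because the powers $1,X,\ldots,X^n$ of any such matrix are linearly dependent.

\begin{prop}
Every associative algebra that satisfies $g_n$ also satisfies $f_n$.
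\end{prop}

\begin{proof}
Given a word $w$, let $\Delta_w$ be the product of the forms $t_I$ over all nonempty sets $I$ of consecutive letters of $w$. Under \eqref{eqn_formanek}, the element $\Delta_w\cdot y_w$ becomes the Vandermonde determinant $\prod_{p<q}(u_p-u_q)$. It is therefore equal to $g_n$, up to a sign and a renumbering of the variables. Since $\Delta_w$ divides $R_n$, and the operators $t_i$ are substitutions, each $R_n\cdot y_w$ is a consequence of $g_n$. The polynomial $f_n$ is a linear combination of these elements.
\end{proof}

\section{The orthogonal and symplectic algebras} \label{sec_BCD}

In this section $\g$ is one of the algebras $\mathfrak{so}_{2\ell+1}$ or $\mathfrak{sp}_{2\ell}$ with $\ell\geq 2$, or $\mathfrak{so}_{2\ell}$ with $\ell\geq 4$. We refer to these as types $B$, $C$ and $D$. We take $m:=\ell$, and set
\[ \kappa:=\begin{cases}\ell-1, & \text{in types $B$ and $C$};\\ \ell-2, & \text{in type $D$}.\end{cases} \]

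\subsection{Root vectors}

We use the usual realization of $\g$ by matrices whose rows and columns are indexed by $\pm1,\ldots,\pm\ell$, together with $0$ in type $B$. The matrices
\[ F_{ij}:=E_{ij}-E_{-j,-i}, \quad 1\leq i,j\leq\ell \]
belong to $\g$. The $F_{ii}$ span a Cartan subalgebra $\mathfrak{h}$, and we denote the dual basis by $\varepsilon_1,\ldots,\varepsilon_\ell$. Then $F_{ij}$ has weight $\varepsilon_i-\varepsilon_j$. The simple root vectors are $e_i:=F_{i,i+1}$ for $i<\ell$, together with
\[ e_\ell:=\begin{cases}
E_{\ell,0}-E_{0,-\ell}, & \text{of weight $\varepsilon_\ell$, in type $B$};\\
E_{\ell,-\ell}, & \text{of weight $2\varepsilon_\ell$, in type $C$};\\
E_{\ell-1,-\ell}-E_{\ell,-(\ell-1)}, & \text{of weight $\varepsilon_{\ell-1}+\varepsilon_\ell$, in type $D$}.
\end{cases} \]

\subsection{Symbols of identities}

\begin{prop} \label{prop_divisibleBCD}
Let $f\in\Lie_\ell$ be an identity of $\g$. Then $\Phi(f)$ is divisible by $t_I$, for every $I\subset[\ell]$ with $1\leq|I|\leq\kappa$.
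\end{prop}

\begin{proof}
Set $k:=|I|$, and fix a point $\tau$ with $\tau_I=0$ and a word $w\in W_I$. Define
\begin{align*}
Z_j&:=F_{j,j+1}\quad(1\leq j<k), & Z_k&:=F_{k,1}, \\
Z_{k+1}&:=F_{1,k+1}, & Z_j&:=e_{j-1}\quad(k+2\leq j\leq\ell+1),
\end{align*}
and put $Y_{w_j}:=Z_j$.

The $\ell$ weights of the $Z_j$ with $j\neq k$ are linearly independent. Indeed, all but the last are the differences $\varepsilon_a-\varepsilon_b$ along the edges of a tree on $[\ell]$, while the last has nonzero coordinate sum. We may therefore choose $X\in\mathfrak{h}$ such that $[X,Z_j]=\tau_{w_j}Z_j$ for all $j\neq k$. The weights of $Z_1,\ldots,Z_k$ sum to zero, and $\tau_{w_1}+\cdots+\tau_{w_k}=\tau_I=0$. Hence the same equation holds for $j=k$.

Consider row $1$ of \eqref{eqn_evalmatrix}. A contribution to it is given by a walk on the set of indices that starts at $1$ and uses one nonzero entry from each $Z_j$. The entries of $Z_1,\ldots,Z_k$ involve only the indices $\pm1,\ldots,\pm k$, and those of $Z_{k+2},\ldots,Z_{\ell+1}$ involve none of these indices. The walk can thus leave this set of indices only through $Z_{k+1}$, after which it cannot return. It must therefore begin with $Z_1,\ldots,Z_k,Z_{k+1}$, in this order, arriving at the index $k+1$.

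In types $B$ and $C$, the only one of the remaining matrices with a nonzero row $i$, where $k+1\leq i\leq\ell$, is $e_i$. The rest of the walk is forced, and so $c_w(\tau)=0$.

In type $D$ the walk is forced until it reaches the index $\ell-1$, when only $e_{\ell-1}$ and $e_\ell$ are left. These may be used in either order, and
\[ e_{\ell-1}e_\ell=e_\ell e_{\ell-1}=-E_{\ell-1,-(\ell-1)}. \]
Hence $c_w(\tau)+c_{w'}(\tau)=0$, where $w'$ is obtained by exchanging the last two letters of $w$. Since $k\leq\ell-2$, both of these letters lie to the right of $0$. The map $w\mapsto w'$ is therefore an involution of $W_I$ without fixed points.

In every case $\sum_{w\in W_I}c_w(\tau)=0$, and Lemma \ref{lem_twosided} gives $\Phi(f)(\tau)=0$.
\end{proof}

\begin{lemma} \label{lem_existence}
The algebra $\g$ has an identity in $\Lie_\ell$ with nonzero symbol.
\end{lemma}

\begin{proof}
Any list $\alpha_0,\ldots,\alpha_\ell$ of weights of the adjoint representation satisfies a nontrivial linear relation $\sum_i\lambda_i\alpha_i=0$, since $\mathfrak{h}$ has dimension $\ell$. Choose one relation for each of the finitely many lists, and let $Q\neq 0$ be the product of the corresponding forms $\sum_i\lambda_it_i$.

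By \eqref{eqn_evalLie}, the polynomial $Q(t)\cdot B$ vanishes whenever $x$ is replaced by an element of $\mathfrak{h}$ and the $y_i$ are replaced by weight vectors. It is linear in the $y_i$, and the conjugates of $\mathfrak{h}$ are Zariski dense in $\g$. It is therefore an identity of $\g$, and its symbol is $Q$.
\end{proof}

\subsection{The lower bounds}

\begin{theorem} \label{thm_BCD}
For $\ell\geq 2$,
\[ b(\mathfrak{so}_{2\ell+1})\geq 2^\ell+\ell-1 \quad\text{and}\quad b(\mathfrak{sp}_{2\ell})\geq 2^\ell+\ell-1. \]
For $\ell\geq 4$,
\[ b(\mathfrak{so}_{2\ell})\geq 2^\ell-1. \]
\end{theorem}

\begin{proof}
Let $R$ be the product of the forms $t_I$ over all $I\subset[\ell]$ with $1\leq|I|\leq\kappa$. It is divisible by $t_\ell$. Its degree is $2^\ell-2$ in types $B$ and $C$, and $2^\ell-\ell-2$ in type $D$. By Proposition \ref{prop_divisibleBCD} and Lemma \ref{lem_existence}, we may apply Proposition \ref{prop_criterion}\eqref{itm_bound}, which gives $b(\g)\geq\deg R+\ell+1$.
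\end{proof}

\begin{cor}
Every classical simple Lie algebra $\g$ of rank $\ell$ satisfies $b(\g)\geq 2^\ell-1$. In none of the four classical series is $b(\g)$ bounded by a polynomial in the dimension of $\g$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm_main} and Theorem \ref{thm_BCD}, and note that $\dim\g\leq 2\ell^2+\ell$.
\end{proof}

\end{document}
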